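\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
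\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\IH}{\nu_{\mathrm{IH}_n}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Spectrum of singularities and Durfee--Saito inequalities]{Spectrum of singularities, splitting types and the higher Durfee--Saito inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher Durfee--Saito conjectures of Eriksson and Freixas i Montplet predict about $n/2$ inequalities for the Hodge filtration of an isolated hypersurface singularity of dimension $n$, and as many secondary ones. For every isolated singularity of a polynomial of degree $d$, we prove all but $O(d\sqrt n)$ of them. We deduce this from two bounds in convex order, valid for arbitrary isolated hypersurface singularities. The first compares the spectral measure with that of a Brieskorn--Pham singularity, and is sharp. The second is governed by the Milnor numbers of linear sections. Each of them strengthens the conjectured dominance by the Irwin--Hall distribution. The proofs recover the spectrum from the splitting type of a vector bundle on the projective line in large characteristic.
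\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{K. Saito's problem and the higher Durfee--Saito conjectures}

Let $f\colon(\CC^{n+1},0)\to(\CC,0)$, with $n\geq 1$, have an isolated critical point of Milnor number $\mu$. Its spectral numbers $\lambda_1,\ldots,\lambda_\mu$ lie in $(0,n+1)$ and are symmetric about $(n+1)/2$. K. Saito \cite{KSaito} proposed to compare the measure
\[
 \nu_f=\frac1\mu\sum_{j=1}^{\mu}\delta_{\lambda_j}
\]
with the Irwin--Hall measure $\IH$, the law of a sum of $n+1$ independent uniform variables on $[0,1]$. In particular, he asked which numbers $r$ are \emph{dominating}, in the sense that
\begin{equation}\label{eq:dominating}
 \nu_f([0,r])<\IH([0,r]).
\end{equation}
For $r=1$ this is the inequality $(n+1)!\,p_g<\mu$ for the geometric genus, which for surfaces goes back to Durfee \cite{Durfee}.

\subsubsection{} Eriksson and Freixas i Montplet were led to a precise prediction by their study of analytic torsion \cite[\S1.3]{EF}. Write $s_{n-p}$ for the number of spectral numbers in $(p,p+1]$, which is a Hodge number of the Milnor fiber, and $\widetilde s_{n-p}$ for the sum of $p+1-\lambda$ over these spectral numbers. Let $\Upsilon(m,p)$ count the permutations of $m$ letters with at most $p$ descents. The \emph{higher Durfee--Saito conjectures} assert that
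\begin{equation}\label{eq:B}
 \sum_{k=0}^{p}s_{n-k}<\frac{\Upsilon(n+1,p)}{(n+1)!}\,\mu
\end{equation}
for $0\leq p<\lfloor n/2\rfloor$, and the \emph{secondary} conjectures assert that
\begin{equation}\label{eq:Btilde}
 \widetilde s_{n-p}+\sum_{k=0}^{p-1}s_{n-k}<\frac{\Upsilon(n+2,p)}{(n+2)!}\,\mu
\end{equation}
for $0\leq p<n/2$. The latter fix the sign of the leading term in the asymptotics of the analytic torsion of $p$-forms. By \cite[\S1.4]{EF}, inequality \eqref{eq:B} is \eqref{eq:dominating} at $r=p+1$, and \eqref{eq:Btilde} is the integral of \eqref{eq:dominating} over $r\in[p,p+1]$.

\subsubsection{} Most of the literature concerns $p=0$. The quasi-homogeneous case is due to Yau and Zhang \cite{YZ}. For arbitrary germs, a proof of $(n+1)!\,p_g<\mu$ was recently proposed by Du \cite{Du}, and Liu, Yau and Zhang \cite{LYZ} proved a sharp form for $n\geq3$. We refer to \cite[\S1.2]{LYZ} for the work of J. Liu and of Tang on surfaces. For $p\geq 1$, the cases established in \cite[\S5.2]{EF} are suspensions by squares of plane curves and of quasi-homogeneous singularities of dimension at most three.

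\subsubsection{} Our main result applies to an arbitrary germ and reaches levels $p$ close to $n/2$. For $1\leq k\leq n+1$, let $\mu^{(k)}$ be the Milnor number of the restriction of $f$ to a general linear subspace of dimension $k$ \cite{Teissier}. Thus $\mu^{(n+1)}=\mu$.

\begin{theoremintro}\label{thm:main}
Let $\sigma$ be any one of the following numbers.
\begin{enumerate}
 \item $\sigma=\sqrt{(n+1)(d-1)/8}$, where $d\geq2$ is an integer such that $|df(x)|\geq c|x|^{d-1}$ near the origin for some $c>0$.
 \item $\sigma=2(n+1)\,(\mu^{(k)})^{1/k}/\sqrt{k}$, where $1\leq k\leq n+1$.
\end{enumerate}
Then every real number $r$ with $0<r\leq (n+1)/2-\sigma$ is dominating for $f$. In particular, \eqref{eq:B} and \eqref{eq:Btilde} hold for
\[
 0\leq p\leq\frac{n-1}{2}-\sigma.
\]
\end{theoremintro}

The proof is completed in \S\ref{subsec:proof-main}. The following two cases illustrate the range.

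\begin{corollaryintro}\label{cor:degree}
The inequalities \eqref{eq:B} and \eqref{eq:Btilde} hold in each of the following situations.
\begin{enumerate}
 \item The function $f$ is a polynomial of degree $d$, and
 \[
  0\leq p\leq \frac{n-1}{2}-2(d-1)\sqrt{n+1}.
 \]
 \item The initial form of $f$ has degree $m$, its critical locus has codimension at least $k\geq1$ in $\CC^{n+1}$, and
 \[
  0\leq p\leq \frac{n-1}{2}-\frac{2(m-1)(n+1)}{\sqrt k}.
 \]
\end{enumerate}
\end{corollaryintro}

Hence the conjectures hold for $p\leq(1/2-o(1))n$, uniformly over all isolated singularities of polynomials of degree $o(\sqrt n)$, and over all germs whose gradient has \L ojasiewicz exponent $o(n)$. No homogeneity or non-degeneracy is assumed. In the second case of the corollary, the Milnor number is not restricted either.

\subsubsection{} We do not prove the conjectures in full. The levels within $\sigma$ of the center remain open, and the range in Theorem \ref{thm:main} is empty when the multiplicity is large compared with the dimension.

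\subsection{Convex dominance with a gain}

For compactly supported probability measures on $\RR$, we write $\nu\cx\nu'$ if $\int\varphi\,d\nu\leq\int\varphi\,d\nu'$ for every convex function $\varphi$. In \cite[\S1.4]{EF}, the relation $\nu_f\cx\IH$ is proved for quasi-homogeneous singularities and conjectured in general. On its own, it yields \eqref{eq:dominating} only up to a factor $e$. To remove this factor, we prove two stronger statements.

\subsubsection{} Let $U[a,b]$ be the uniform probability measure on $[a,b]$. For $w\in(0,1)^{n+1}$, form the convolutions
\[
 \eta_w=\mathop{*}_{i}U\Big[-\frac{w_i}2,\frac{w_i}2\Big],\qquad
 \theta_w=\mathop{*}_{i}U\Big[\frac{w_i}2,1-\frac{w_i}2\Big].
\]
If $f$ is quasi-homogeneous with weights $w$, then $\nu_f*\eta_w=\theta_w$ by \cite[\S5.4]{EF}. For a general germ, this identity survives as an inequality.

\begin{theoremintro}\label{thm:BP}
Let $a_1,\ldots,a_{n+1}\geq2$ be integers such that $f+\sum_i c_ix_i^{a_i}$ has Milnor number $\mu$ for all sufficiently small $c\in\CC^{n+1}$. Put $w_i=1/a_i$. Then
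\[
 \nu_f*\eta_w\cx\theta_w.
\]
\end{theoremintro}

The two measures are equal for $f=\sum_i x_i^{a_i}$. Every germ satisfies the hypothesis for suitable exponents. Indeed, if $|df|\geq c|x|^{d-1}$, then one can take $a_i=d$ for all $i$, because a small perturbation of order $d$ does not change the local degree of the gradient.

\subsubsection{} The second statement only involves Milnor numbers.

\begin{theoremintro}\label{thm:sections}
Let $1\leq k\leq n+1$ and $h=\sqrt k\big/\big(8\,(\mu^{(k)})^{1/k}\big)$. Then
\[
 \nu_f*\tfrac12(\delta_{-h}+\delta_h)\cx\IH.
\]
\end{theoremintro}

These theorems are proved in Section \ref{sec:convex}. By Jensen's inequality, either one implies $\nu_f\cx\IH$ for all $f$. Consequences for analytic torsion and for Calabi--Yau degenerations are given in \S\ref{subsec:consequences}.

\subsection{The mechanism in positive characteristic}

Reduce $f$ modulo a large prime $\ell$, and let $A$ be the quotient of the local ring by the $\ell$-th powers of the partial derivatives $f_i$. The commuting operators $\partial_i+\tau f_i$ act on $A$. As $\tau$ varies, their joint cokernel defines a vector bundle $\Hcal$ of rank $\mu$ on $\PP^1$.

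\subsubsection{} In Theorem \ref{thm:splitting} we show that
\[
 \Hcal\simeq\bigoplus_{j=1}^{\mu}\Ocal\big(\ell\lambda_j+O(1)\big).
\]
On the other hand, a direct sum of copies of $\Hcal$ is obtained from a trivial bundle by changing the lattice at infinity. The exponents of this modification are the numbers $a_1+\cdots+a_{n+1}$ with $0\leq a_i<\ell$, and this is where the Irwin--Hall measure comes from. Convex dominance then takes the form of an inequality between two polygons, in the manner of Mazur's theorem \cite{Mazur}. Theorem \ref{thm:BP} comes from a weighted version of the lattice, and Theorem \ref{thm:sections} from cutting $A$ into $\mu$ Frobenius neighborhoods of the origin.

\subsubsection{} Several ingredients come from earlier work. Reduction modulo primes is used for the case $p=0$ in \cite{Du,LYZ}, and volumes of slices of a cube are familiar in Hilbert--Kunz theory \cite{WY}. Our comparison of Koszul and twisted de Rham complexes is a filtered variant of the one of Ogus and Vologodsky \cite{OV}, built from the homotopies of Deligne and Illusie \cite{DI}. The filtration is a local analogue of the irregular Hodge filtration \cite{ESY}. The convexity argument in Lemma \ref{lem:increments} is taken from de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}.

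\section{The spectrum on a log resolution}\label{sec:resolution}

In this section, we express the spectrum through coherent data that can be reduced modulo primes. From now on $N=n+1\geq2$, the coordinates are $x_1,\ldots,x_N$, and $\lambda_1\geq\cdots\geq\lambda_\mu$. By finite determinacy, replacing $f$ by a Taylor polynomial of high order affects neither the hypotheses nor the conclusions of our theorems. We therefore assume that $f$ is a polynomial.

\subsection{Logarithmic Koszul complexes}

\subsubsection{}\label{sss:resolution} Let $U$ be an affine open neighborhood of $0$ in $\mathbb A^N$ containing no other critical point of $f$. Fix a projective morphism $\pi\colon Y\to U$, with $Y$ smooth, which is an isomorphism over $U\setminus\{0\}$, such that $E=\pi^{-1}(0)_{\mathrm{red}}=\sum_jE_j$ is a divisor and
\[
 \operatorname{div}(f\circ\pi)=Z+B,\qquad B=\sum_je_jE_j,
\]
where $Z$ is smooth and $Z+E$ has simple normal crossings. We write $f$ for $f\circ\pi$.

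The sheaf $\Ocal_Y(B)\,df$ is a line subbundle of $\Omega^1_Y(\log E)$. Along $E\setminus Z$ this holds because $df/f$ has nonzero residues. Along $Z$ it holds because $Z$ has multiplicity one, and elsewhere because $df$ does not vanish. Consequently, for every divisor $D$, the complex
\begin{equation}\label{eq:koszul}
 \big(\Omega_Y^i(\log E)(-D-iB),\ df\wedge\big)_{0\leq i\leq N}
\end{equation}
is exact and locally split. Let $\Omega^i_{\mathrm{rel}}$ be the $i$-th exterior power of $\Omega^1_Y(\log E)/\Ocal_Y(B)\,df$. In local coordinates one sees that this quotient is the usual sheaf $\Omega_Y^1(\log(Z+E))/\Ocal_Y\,df/f$ of relative logarithmic forms.

\subsubsection{} For $\beta\in\RR$, set
\[
 \Acal^i_\beta=\Omega^i_Y(\log E)(-D_\beta),\qquad
 D_\beta=\begin{cases}\lceil\beta B\rceil&\text{if }\beta>0,\\ E&\text{if }\beta\leq0.\end{cases}
\]
Then $d\Acal^i_\beta\subset\Acal^{i+1}_\beta$ and $df\wedge\Acal^i_\beta\subset\Acal^{i+1}_{\beta+1}$. We obtain a decreasing family of complexes
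\[
 \Kcal_\alpha=\big(\Acal^i_{\alpha-N+i},\ df\wedge\big)_{0\leq i\leq N}.
\]
For $\alpha>N$ the complex $\Kcal_\alpha$ has the form \eqref{eq:koszul}, so it is exact.

The exact triangle relating $R\pi_*\Omega^i_Y(\log E)(-E)$ to the Du Bois complexes of $U$ and of the origin \cite[Proposition 3.3]{StVan} gives
\begin{equation}\label{eq:direct}
 R^q\pi_*\Acal^i_0=0\quad(q>0,\ i\geq0),\qquad \pi_*\Acal_0^i=\Omega^i_U\quad(i\geq1).
\end{equation}
It follows that
\[
 \HH^N(Y,\Kcal_0)=\Omega^N(U)/df\wedge\Omega^{N-1}(U)=:\Omega_f.
\]
This is a free module of rank one over the Jacobian algebra. Let $W^\alpha\subset\Omega_f$ be the image of $\HH^N(Y,\Kcal_\alpha)$. These submodules decrease from $\Omega_f$, for small $\alpha>0$, to zero, for $\alpha>N$.

\subsection{Spectral numbers}

\subsubsection{} For $\gamma\in\RR$, put $\Lcal_\gamma=\Ocal_Y(-\lceil\gamma B\rceil)/\Ocal_Y(-\lfloor\gamma B\rfloor-E)$. We use the following form of Steenbrink's description of the Hodge filtration \cite{StOslo}, \cite[\S2]{StArcata}: for $\beta\in(0,1]$ and $0\leq q\leq n$,
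\begin{equation}\label{eq:steenbrink}
 \#\{j:\lambda_j=\beta+q\}=\dim H^q\big(Y,\Omega^{n-q}_{\mathrm{rel}}\otimes\Lcal_{\beta-1}\big).
\end{equation}
To relate it to the usual statement, let $\rho\colon\widetilde Y\to Y$ be the normalized cover $t^m=f$, where $m$ is a common multiple of the $e_j$, and let $\widetilde E=\rho^{-1}(E)_{\mathrm{red}}$. The piece $\Gr_F^{n-q}H^n$ of the cohomology of the Milnor fiber is $H^q(\widetilde E,\rho^*\Omega^{n-q}_{\mathrm{rel}}|_{\widetilde E})$. Its decomposition under the semisimple monodromy is induced by
\[
 \rho_*\Ocal_{\widetilde E}=\bigoplus_{j=0}^{m-1}t^j\Lcal_{-j/m},
\]
and the summand of index $j$ accounts for the spectral number $q+1-j/m$.

\begin{proposition}\label{prop:W}
The dimension of $W^\alpha/W^{>\alpha}$ is the multiplicity of $\alpha$ in the spectrum.
\end{proposition}

\begin{proof}
Write $\alpha=\beta+q$ as above. The complex $\Kcal_\alpha/\Kcal_{>\alpha}$ vanishes in degrees $i<N-q$, and its term of degree $i\geq N-q$ is $\Omega^i_Y(\log E)\otimes\Lcal_{\alpha-N+i}$. It is thus a truncation of the tensor product of \eqref{eq:koszul}, for $D=0$, with $\Lcal_{\alpha-N}$. Its only cohomology sheaf is $\Omega^{n-q}_{\mathrm{rel}}\otimes\Lcal_{\beta-1}$, in degree $N-q$. Hence $\HH^N(Y,\Kcal_\alpha/\Kcal_{>\alpha})$ has dimension \eqref{eq:steenbrink}. The space $W^\alpha/W^{>\alpha}$ is a subquotient of this group, which gives an inequality for each $\alpha$. Both sides add up to $\mu$, so all the inequalities are equalities.
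\end{proof}

Refining $W$ to a composition series, we choose a basis $\omega_1,\ldots,\omega_\mu$ of $\Omega_f$ such that
\begin{equation}\label{eq:basis}
 \omega_j\in W^{\lambda_j},\qquad \langle\omega_1,\ldots,\omega_j\rangle\text{ is a submodule of }\Omega_f\text{ for every }j.
\end{equation}

\subsection{Reduction modulo large primes}\label{subsec:reduction}

The preceding data are defined over a finitely generated subring of $\CC$, which we may take smooth over $\ZZ$. For every large prime $\ell$, choose a homomorphism from this ring to $\Bbbk=\overline{\mathbb F}_\ell$. It lifts to the ring $W_2(\Bbbk)$ of Witt vectors of length two. After one localization of the subring, each of the resulting reductions has the following properties.
\begin{enumerate}
 \item The conditions in \S\ref{sss:resolution} hold, $\ell>N+1$, and no $e_j$ is divisible by $\ell$. In particular, \eqref{eq:koszul} is exact for every $D$.
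 \item The identities \eqref{eq:direct} hold, and $\Omega_f$ has a basis $\omega_1,\ldots,\omega_\mu$ satisfying \eqref{eq:basis}. Here the $\lambda_j$ are still those of the complex germ.
 \item The orders $\ord_{E_j}(x_i)$ are unchanged, and so is the Milnor number of the restriction of $f$ to any coordinate subspace on which it is finite.
\end{enumerate}
Only finitely many coherent sheaves and \v{C}ech cocycles are involved, so this follows from generic flatness and base change. We keep the same notation for the reductions. Constants in $O(\cdot)$ never depend on $\ell$.

\section{The spectrum as a splitting type}\label{sec:splitting}

We work over $\Bbbk$. Let $R=\Ocal(U)$, let $J=(f_1,\ldots,f_N)$ be the Jacobian ideal, and put
\[
 A=R/(f_1^\ell,\ldots,f_N^\ell),\qquad \Box=\{0,\ldots,\ell-1\}^N.
\]
A prime denotes the Frobenius twist, and $F\colon Y\to Y'$ is the relative Frobenius. With $T=R'/J'$, we have $A=R\otimes_{R'}T$.

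\subsection{Lattices and vector bundles}

\subsubsection{} We begin with a form of Cartier descent, cf. \cite[Theorem 5.1]{Katz}.

\begin{lemma}\label{lem:weyl}
Let $P_i,Q_i$, for $1\leq i\leq N$, be operators on a $\Bbbk$-vector space $M$ such that
\[
 [P_i,P_j]=[Q_i,Q_j]=0,\qquad [P_i,Q_j]=\delta_{ij},\qquad P_i^\ell=0.
\]
Put $M^\circ=\bigcap_i\ker(P_iQ_i)$. Then $P^a$ is injective on $M^\circ$ for $a\in\Box$, and $M=\bigoplus_{a\in\Box}P^aM^\circ$. In particular, $M^\circ\simeq M/\sum_iP_iM$.
\end{lemma}

\begin{proof}
We have $\prod_{j=0}^{\ell-1}(Q_iP_i-j)=Q_i^\ell P_i^\ell=0$. Therefore $M$ is the direct sum of the spaces $M_a$, for $a\in\Box$, on which each $P_iQ_i$ acts by $-a_i$. Let $\varepsilon_i$ be the $i$-th unit vector and suppose that $a_i<\ell-1$. Both compositions of $P_i\colon M_a\to M_{a+\varepsilon_i}$ and $Q_i\colon M_{a+\varepsilon_i}\to M_a$ are multiplication by $-a_i-1\neq0$. Thus $P^a\colon M^\circ\to M_a$ is bijective. Since $P_i^\ell=0$, it follows that $\sum_iP_iM=\bigoplus_{a\neq0}M_a$.
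\end{proof}

\subsubsection{} Let $\tau$ and $z=1/\tau$ be the coordinates on $\PP^1$. The operators
\[
 \nabla_i=\partial_i+\tau f_i
\]
act on $A[\tau]$ and on $V=A((z))$. They are $T$-linear, they commute, and $[\nabla_i,x_j]=\delta_{ij}$. Jacobson's formula gives $\nabla_i^\ell=\partial_i^\ell+\tau^\ell f_i^\ell+\tau\,\partial_i^{\ell}(f)=0$. Hence Lemma \ref{lem:weyl} applies with $P_i=\nabla_i$ and $Q_i=x_i$.

For a $\Bbbk[[z]]$-lattice $\Lambda\subset V$, let $\Ecal(\Lambda)$ be the vector bundle on $\PP^1$ obtained by gluing $\Lambda$ to $A[\tau]$. For $\Lambda_0=A[[z]]$ this bundle is trivial. Enlarging a lattice increases the degree by the length of the quotient.

\subsubsection{} Let $u_1,\ldots,u_\mu\in R$ represent a basis of $R/J$. They form a basis of $\Bbbk[[x]]$ over $\Bbbk[[f_1,\ldots,f_N]]$. So the elements $f_1^{a_1}\cdots f_N^{a_N}u_j$, with $a\in\Box$, form a basis of $A$, and those with $|a|=\sum_ia_i\geq m$ span $J^mA$. Since $z\nabla_i\equiv f_i$ modulo $z$, Nakayama's lemma gives
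\begin{equation}\label{eq:lattices}
 \Lambda_0=\bigoplus_{a,j}\Bbbk[[z]]\,z^{|a|}\nabla^au_j,\qquad
 \Lambda_1:=\sum_{a\in\Box}\nabla^a\Lambda_0=\bigoplus_{a,j}\Bbbk[[z]]\,\nabla^au_j.
\end{equation}
From these bases we read off the following property, for every $m\geq0$:
\begin{equation}\label{eq:leading}
 \text{the coefficient of $z^{-m}$ in an element of $\Lambda_1\cap z^{-m}\Lambda_0$ lies in $J^mA$.}
\end{equation}

\subsubsection{} By Lemma \ref{lem:weyl}, the $\Bbbk[\tau]$-module $H=A[\tau]/\sum_i\nabla_iA[\tau]$ is free of rank $\mu$. Let $H_\infty$ be the image of $\Lambda_0$ in $V/\sum_i\nabla_iV$. We define $\Hcal$ to be the vector bundle obtained by gluing $H_\infty$ to $H$.

The lattice $\Lambda_1$ is stable under the $\nabla_i$ and the $x_i$, and it also has image $H_\infty$. Applying Lemma \ref{lem:weyl} to $A[\tau]$ and to $\Lambda_1$, we get a $T$-linear isomorphism
\begin{equation}\label{eq:copies}
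 \Ecal(\Lambda_1)\simeq\Hcal^{\oplus\ell^N}.
\end{equation}
Together with \eqref{eq:lattices}, this shows that
\begin{equation}\label{eq:degree}
 \deg\Hcal=\frac{\mu}{\ell^N}\sum_{a\in\Box}|a|=\frac{\mu N(\ell-1)}2.
\end{equation}

\subsection{An estimate at infinity}

Equip $\Acal_0^\bullet[\tau]$ and $\Acal_0^\bullet[\tau^{\pm1}]$ with the differential $\nabla=d+\tau\,df\wedge$. By \eqref{eq:direct}, and after trivializing $\Omega^N_U$ by $dx=dx_1\wedge\cdots\wedge dx_N$, we have
\[
 \HH^N(Y,\Acal_0^\bullet[\tau])=R[\tau]\Big/\sum_i\nabla_iR[\tau].
\]
This module maps onto $H$, and likewise after inverting $\tau$. For $m\in\RR$, consider the subcomplex
\[
 \Vcal_m=\bigoplus_{k\in\ZZ}\tau^k\Acal^\bullet_{m+k}\subset\Acal_0^\bullet[\tau^{\pm1}].
\]

\begin{lemma}\label{lem:infinity}
The image of $\HH^N(Y,\Vcal_m)$ in $H[\tau^{-1}]$ is contained in $z^{\lceil m\rceil-N}H_\infty$.
\end{lemma}

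\begin{proof}
For $j\in\ZZ$, let $\Vcal_{m,j}$ be the subcomplex whose term of degree $i$ is the sum of the $\tau^k\Acal^i_{m+k}$ with $k\leq j+i$. The quotient $\Vcal_{m,j}/\Vcal_{m,j-1}$ is isomorphic to $\Kcal_{m+j+N}$, which is exact if $m+j>0$. Hence, for $j=-\lceil m\rceil$, the inclusion $\Vcal_{m,j}\subset\Vcal_m$ is a quasi-isomorphism. Now $\Vcal_{m,j}$ lies in the complex with terms $\bigoplus_{k\leq j+i}\tau^k\Acal_0^i$. By \eqref{eq:direct}, every class of degree $N$ in the hypercohomology of the latter is represented by an element of $\tau^{j+N}R[z]\,dx$.
\end{proof}

\subsection{Construction of sections}

\begin{proposition}\label{prop:sections}
There is a $T$-linear map $\iota\colon\Omega_f'\to H$ with the following properties.
\begin{enumerate}
 \item The induced map $\Omega_f'\to H/\tau H$ is bijective.
 \item For every $j$, we have $\iota(\omega_j')\in z^{\lceil\ell\lambda_j\rceil-N}H_\infty$.
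\end{enumerate}
\end{proposition}

\begin{proof}
We first choose local liftings of Frobenius adapted to $f$. We claim that $Y$ has a finite affine open cover $(Y_\alpha)$ with liftings $F_\alpha$ of $F$ over $W_2(\Bbbk)$, compatible with $E$, such that
\begin{equation}\label{eq:adapted}
 F_\alpha^*f'=f^\ell.
\end{equation}
Away from $E$, take $f$ as one of the \'etale coordinates and raise all coordinates to the $\ell$-th power. Near a point of $E$, take coordinates $y_i$ in which $f$ is a unit times a monomial, and $y_1$ defines a component of $E$ through the point. The lifting $y_i'\mapsto y_i^\ell$ sends $f'$ to $f^\ell(1+\ell v)$ for some $v$. If we change the image of $y_1'$ to $y_1^\ell(1+\ell g)$, then $v$ is replaced by $v+g\,(y_1\partial_{y_1}f/f)^\ell$. The function $y_1\partial_{y_1}f/f$ is a unit near the point, since the $e_j$ are prime to $\ell$. A suitable $g$ therefore gives \eqref{eq:adapted}.

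Next we recall the construction of Deligne and Illusie \cite[\S2 and \S4.2]{DI}. Let $(\Ccal^\bullet,D)$ be the total sheafified \v{C}ech complex of $\Omega^\bullet_Y(\log E)$ for this cover, with its cup product. The maps $\ell^{-1}F_\alpha^*$ on one-forms and the derivations $\ell^{-1}(F_\beta^*-F_\alpha^*)$ together define an $\Ocal_{Y'}$-linear map $\phi^1\colon\Omega^1_{Y'}(\log E')\to F_*\Ccal^1$ with $D\phi^1=0$. For $i<\ell$, the formula
\[
 \phi^i(\xi_1\wedge\cdots\wedge\xi_i)=\frac1{i!}\sum_{\varsigma\in\mathfrak S_i}\operatorname{sgn}(\varsigma)\,\phi^1(\xi_{\varsigma(1)})\cup\cdots\cup\phi^1(\xi_{\varsigma(i)})
\]
defines $\phi^i\colon\Omega^i_{Y'}(\log E')\to F_*\Ccal^i$. It takes values in cocycles and induces the inverse Cartier isomorphism on cohomology sheaves. By \eqref{eq:adapted}, $\phi^1(df')$ is the global form $f^{\ell-1}df$. A global form is central, in the graded sense, for the cup product. Hence
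\begin{equation}\label{eq:central}
 \phi^{i+1}(df'\wedge\xi)=f^{\ell-1}df\cup\phi^i(\xi)\qquad(0\leq i\leq N).
\end{equation}
For $i=N$ the left side vanishes, so $df\cup\phi^N(\xi)=0$.

We now twist this construction. The operator $1+d/dt$ is invertible on $\Bbbk[t]$, so there are polynomials $g_0,\ldots,g_N$ with
\[
 g_N=1,\qquad g_i+\frac{dg_i}{dt}=t^{\ell-1}g_{i+1}\quad(i<N).
\]
Set
\[
 \Phi^i(\xi)=\tau^{-\ell(N-i)}\,g_i(\tau f)\,\phi^i(\xi).
\]
For $i<N$, equation \eqref{eq:central} gives
\[
 (D+\tau\,df\cup)\Phi^i(\xi)=\tau^{-\ell(N-i)}(\tau f)^{\ell-1}g_{i+1}(\tau f)\,\tau\,df\cup\phi^i(\xi)=\Phi^{i+1}(df'\wedge\xi).
\]
For $i=N$ the left side is zero. Thus $\Phi$ is an $\Ocal_{Y'}$-linear morphism from the Koszul complex of $df'$ to the \v{C}ech resolution of the twisted de Rham complex.

Suppose that $\xi$ is a section of $(\Acal^i_{\alpha-N+i})'$. By linearity, $\phi^i(\xi)$ vanishes along $\ell D_{\alpha-N+i}$. The coefficient of $\tau^k$ in $\Phi^i(\xi)$ is zero for $k<-\ell(N-i)$, and is otherwise a scalar multiple of $f^{k+\ell(N-i)}\phi^i(\xi)$. It therefore vanishes along an integral divisor which is at least $E$ and at least
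\[
 \big(k+\ell(N-i)\big)B+\ell(\alpha-N+i)B=(\ell\alpha+k)B.
\]
So $\Phi$ maps $\Kcal_\alpha'$ to the \v{C}ech resolution of $\Vcal_{\ell\alpha}$. Taking $\HH^N$, we obtain a $T$-linear map $\iota\colon\Omega_f'\to H[\tau^{-1}]$. It satisfies (2), by \eqref{eq:basis} and Lemma \ref{lem:infinity}.

Finally, every element of $\Omega_f'$ is represented by a global form $\xi\in\Omega^N(U')$. The cocycle $\Phi^N(\xi)=\phi^N(\xi)$ does not involve $\tau$. It defines a class in $\HH^N(Y,\Acal_0^\bullet[\tau])$, so $\iota$ takes values in $H$. At $\tau=0$, this class lies in $\Omega^N(U)/d\Omega^{N-1}(U)$, which the Cartier operator identifies with $\Omega^N(U')$. The resulting form equals $\xi$ away from the origin, and hence everywhere. The same identification turns $H/\tau H$ into $\Omega^N(U')/J'\Omega^N(U')=\Omega_f'$. This proves (1).
\end{proof}

\begin{theorem}\label{thm:splitting}
The sections $\iota(\omega_j')$ define an injection of sheaves
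\[
 \bigoplus_{j=1}^{\mu}\Ocal\big(\lceil\ell\lambda_j\rceil-N\big)\longrightarrow\Hcal.
\]
If $\Hcal\simeq\bigoplus_j\Ocal(d_j)$ with $d_1\geq\cdots\geq d_\mu$, then $|d_j-\ell\lambda_j|\leq\mu N$.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:sections}. It implies $d_j-\ell\lambda_j\geq-N$ for every $j$. Since $\sum_j\lambda_j=\mu N/2$, these differences add up to $-\mu N/2$ by \eqref{eq:degree}. The bound follows.
\end{proof}

\section{Convex dominance}\label{sec:convex}

In this section, we prove Theorems \ref{thm:BP} and \ref{thm:sections}. We recall that, for measures with the same mean, it suffices to test the convex order on the functions $(t-r)_+$ with $r\in\RR$ \cite[\S3.A]{SS}.

\subsection{Comparison with Brieskorn--Pham singularities}

\subsubsection{} We first prove a statement in which the hypothesis bears on the resolution.

\begin{proposition}\label{prop:weighted}
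Let $w_1,\ldots,w_N\in(0,1)$ be rational. Suppose that some resolution as in \S\ref{sss:resolution} satisfies $\ord_{E_j}(x_i)\geq w_ie_j$ for all $i$ and $j$. Then $\nu_f*\eta_w\cx\theta_w$.
\end{proposition}

\begin{proof}
We reduce modulo $\ell$. For $b\in\NN^N$, the hypothesis shows that $x^bdx$ is a section of $\Acal^N_{w\cdot b}$, and hence a cocycle of $\Vcal_{w\cdot b}$. By Lemma \ref{lem:infinity}, its class in $H$ satisfies
\begin{equation}\label{eq:moments}
 [x^b]\in z^{\lceil w\cdot b\rceil-N}H_\infty.
\end{equation}

Let $q$ be a common denominator of the $w_i$. We pull all the bundles back to the projective line with coordinate $z^{1/q}$, and extend all the lattices to $O=\Bbbk[[z^{1/q}]]$. Degrees and lengths are divided by $q$, so that pullback preserves them. Consider the operators
\[
 P_i=z^{w_i}\nabla_i,\qquad Q_i=z^{-w_i}x_i,
\]
which satisfy the relations of Lemma \ref{lem:weyl}, and the lattices
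\[
 \Lambda_w=\bigoplus_{a,j}O\,P^au_j,\qquad \Lambda=\sum_{a\in\Box,\ b\in\NN^N}O\,P^aQ^b\cdot1.
\]
The second sum is finite because the $x_i$ are nilpotent in $A$. The lattice $\Lambda$ is stable under the $P_i$ and $Q_i$. It contains $\Lambda_0$, since monomials span $A$, and therefore it contains $\Lambda_w$.

The image of $\Lambda$ in the joint cokernel of the $\nabla_i$ is spanned by the classes $z^{-w\cdot b}[x^b]$. By \eqref{eq:moments}, it lies between $H_\infty$ and $z^{-N}H_\infty$. Gluing it to $H$ gives a bundle $\widehat\Hcal$ with
\[
 \Hcal\subset\widehat\Hcal\subset\Hcal(N).
\]
Apply Lemma \ref{lem:weyl} to $(\nabla_i,x_i)$ on the affine line, and to $(P_i,Q_i)$ on $\Lambda$. Since $P_iQ_i=\nabla_ix_i$ and $P^a=z^{w\cdot a}\nabla^a$, the two decompositions glue to
\begin{equation}\label{eq:weighted-splitting}
 \Ecal(\Lambda)\simeq\bigoplus_{a\in\Box}\widehat\Hcal(-w\cdot a).
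\end{equation}
By \eqref{eq:lattices}, the degree of $\Ecal(\Lambda_w)$ is $\mu\sum_a(|a|-w\cdot a)$. Comparing with \eqref{eq:degree} and \eqref{eq:weighted-splitting}, we find
\[
 \operatorname{length}(\Lambda/\Lambda_w)=\ell^N(\deg\widehat\Hcal-\deg\Hcal)\leq N\mu\ell^N.
\]

Let $m$ be an integer. Again by \eqref{eq:lattices}, the lattice $\Lambda_w\cap z^{-m}\Lambda_0$ has colength $\mu\sum_a(|a|-w\cdot a-m)_+$ in $\Lambda_w$. The associated bundle is contained in a direct sum of copies of $\Ocal(m)$, so its nonzero subsheaves have slope at most $m$. Intersecting with this bundle, we see that every subsheaf $\Scal\subset\Ecal(\Lambda)$ satisfies
\[
 \deg\Scal-m\rk\Scal\leq\mu\sum_{a\in\Box}(|a|-w\cdot a-m)_++N\mu\ell^N.
\]
By Theorem \ref{thm:splitting} and \eqref{eq:weighted-splitting}, the bundle $\Ecal(\Lambda)$ contains the direct sum of line bundles of degrees $\lceil\ell\lambda_j\rceil-N-w\cdot a$. Taking for $\Scal$ the sum of those of degree at least $m$, we obtain
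\[
 \sum_{j=1}^{\mu}\sum_{a\in\Box}(\ell\lambda_j-w\cdot a-m)_+\leq\mu\sum_{a\in\Box}(|a|-w\cdot a-m)_++2N\mu\ell^N.
\]
Put $m=\lfloor\ell r\rfloor$, divide by $\mu\ell^{N+1}$ and let $\ell\to\infty$. This gives, for every $r\in\RR$,
\[
 \int_\RR\int_{[0,1]^N}(\lambda-w\cdot y-r)_+\,dy\,d\nu_f(\lambda)\leq\int_{[0,1]^N}\Big(\sum_i(1-w_i)y_i-r\Big)_+dy.
\]
After translation by $\frac12\sum_iw_i$, the two laws appearing here are $\nu_f*\eta_w$ and $\theta_w$. Both have mean $N/2$, which concludes the proof.
\end{proof}

\subsubsection{} To produce a resolution of the required kind, we move $f$ inside its $\mu$-constant stratum.

\begin{proof}[Proof of Theorem \ref{thm:BP}]
The ideal $\mathfrak a=(f,x_1^{a_1},\ldots,x_N^{a_N})$ has the origin as its only zero. Choose a log resolution of $\mathfrak a$ which is an isomorphism away from the origin, and write $\mathfrak a\Ocal_Y=\Ocal_Y(-\sum_je_jE_j)$. By Bertini's theorem, for general $c$ the divisor of $f_c=f+\sum_ic_ix_i^{a_i}$ on $Y$ is $Z+\sum_je_jE_j$, with $Z$ smooth and transverse to the strata of $E$. Since $x_i^{a_i}\in\mathfrak a$, we have $\ord_{E_j}(x_i)\geq e_j/a_i$. Hence Proposition \ref{prop:weighted} applies to $f_c$. We may take $c$ small. Then $\nu_{f_c}=\nu_f$, because the spectrum is constant in families with constant Milnor number \cite{Varchenko}.
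\end{proof}

\subsection{Milnor numbers of linear sections}

We choose linear coordinates so that the restriction of $f$ to $L=\{x_{k+1}=\cdots=x_N=0\}$ has Milnor number $\mu^{(k)}$, and we reduce modulo $\ell$.

\subsubsection{} By \eqref{eq:basis}, there are ideals $I_j\subset T$ with $I_j\Omega_f'=\langle\omega_1',\ldots,\omega_j'\rangle$. Put $S_j=I_jA$ and $S_0=0$. As $R$ is flat over $R'$, we have isomorphisms of $R$-modules
\[
 M_j:=S_j/S_{j-1}\simeq\Bbbk[x]/(x_1^\ell,\ldots,x_N^\ell).
\]
Let $M_j^m$ be the image of $S_j\cap J^mA$ in $M_j$. These are submodules, and $JM_j^m\subset M_j^{m+1}$.

Order $\NN^N$ lexicographically, comparing the last coordinates first. The \emph{initial exponent} of a nonzero power series, or of a nonzero element of $M_j$, is the least exponent that occurs in it. A subspace of $M_j$ has as many initial exponents as its dimension. For $b\in\Box$, define
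\[
 \psi_j(b)=\max\{m:\ b\text{ is the initial exponent of an element of }M_j^m\}.
\]
Since $\sum_j\dim M_j^m=\dim J^mA$, we have an equality of multisets
\begin{equation}\label{eq:multiset}
 \{\psi_j(b):1\leq j\leq\mu,\ b\in\Box\}=\{|a|:1\leq j\leq\mu,\ a\in\Box\}.
\end{equation}
Let $\overline\psi_j=\ell^{-N-1}\sum_{b\in\Box}\psi_j(b)$ be the normalized mean of $\psi_j$.

\begin{lemma}\label{lem:means}
For $1\leq i\leq\mu$, we have $\sum_{j\leq i}(\lambda_j-N/\ell)\leq\sum_{j\leq i}\overline\psi_j$.
\end{lemma}

\begin{proof}
Let $\Scal\subset\Ecal(\Lambda_1)$ be the subbundle with generic fiber $S_i\otimes\Bbbk(z)$. Under \eqref{eq:copies}, it is the sum of $\ell^N$ copies of the saturation of $I_i\Hcal$. This saturation has rank $i$, and it contains the first $i$ line bundles of Theorem \ref{thm:splitting} because $\iota$ is $T$-linear. Hence
\[
 \deg\Scal\geq\ell^N\sum_{j\leq i}(\ell\lambda_j-N).
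\]
On the other hand, $\deg\Scal$ is the length of $(\Lambda_1\cap S_i((z)))/S_i[[z]]$. Filtering by the order of the pole and using \eqref{eq:leading}, we get
\[
 \deg\Scal\leq\sum_{m\geq1}\dim(S_i\cap J^mA)=\sum_{j\leq i}\sum_{m\geq1}\dim M_j^m=\ell^{N+1}\sum_{j\leq i}\overline\psi_j.\qedhere
\]
\end{proof}

\subsubsection{} The gain in Theorem \ref{thm:sections} comes from the fact that no $\psi_j$ is close to a constant.

\begin{lemma}\label{lem:increments}
For $0<\epsilon<1$ there is a constant $C$, independent of $\ell$, with the following property. If $c\in\NN^k\times\{0\}$ and $b,b+c\in\Box$, then
\[
 \psi_j(b+c)-\psi_j(b)\geq(1-\epsilon)\,k\Big(\frac{c_1\cdots c_k}{\mu^{(k)}}\Big)^{1/k}-C.
\]
\end{lemma}

\begin{proof}
If $c$ is the initial exponent of an element of $J^m\Bbbk[[x]]$, then multiplication by this element shows that $\psi_j(b+c)\geq\psi_j(b)+m$. In particular $\psi_j(b+c)\geq\psi_j(b)$, so we may assume that $c_1,\ldots,c_k>0$.

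Let $\mathfrak b\subset\Bbbk[[x_1,\ldots,x_k]]$ be the Jacobian ideal of $f|_L$. It is generated by a regular sequence, so $\mathfrak b^t$ has colength $\mu^{(k)}\binom{t+k-1}{k}$. Fix $t$ such that this number is at most
\[
 K=(1-\epsilon)^{-k}\mu^{(k)}t^k/k!.
\]
Let $\Gamma\subset\NN^k$ be the set of initial exponents of $\mathfrak b^t$. It is stable under addition of $\NN^k$, and its complement has at most $K$ elements. Thus the number of its minimal elements is bounded independently of $\ell$, and the complement in $\RR_{\geq0}^k$ of its convex hull $\Pi$ has volume at most $K$. By the choice of the order, every element of $\Gamma$ is the initial exponent of an element of $J^t\Bbbk[[x]]$.

Choose $\gamma>0$ such that $c/\gamma$ lies on the boundary of $\Pi$. Since $\Pi$ meets all the axes, a supporting hyperplane at this point has the form $\sum_iy_i/v_i=1$ with $v_i>0$. The simplex below it has volume $v_1\cdots v_k/k!\leq K$. By the inequality of arithmetic and geometric means,
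\[
 t\gamma=t\sum_i\frac{c_i}{v_i}\geq(1-\epsilon)\,k\Big(\frac{c_1\cdots c_k}{\mu^{(k)}}\Big)^{1/k}.
\]
Finally, $c\geq\sum_g\gamma_g\,g$ coordinatewise, where $g$ runs over the minimal elements of $\Gamma$, $\gamma_g\geq0$ and $\sum_g\gamma_g=\gamma$. Hence $c$ is the initial exponent of an element of $J^m\Bbbk[[x]]$, with $m=t\sum_g\lfloor\gamma_g\rfloor\geq t\gamma-C$.
\end{proof}

\subsubsection{} We apply this estimate to pairs of points given by a Gaussian reflection.

\begin{lemma}\label{lem:reflection}
There is a partition of $(0,1)^k$, up to a null set, into two sets $\Delta^-,\Delta^+$ of volume $1/2$, and a measure-preserving bijection $y\mapsto y^*$ from $\Delta^-$ to $\Delta^+$, such that $y_i^*>y_i$ for all $i$ and
\[
 2\int_{\Delta^-}\prod_{i=1}^k(y_i^*-y_i)^{1/k}\,dy>\frac1{4\sqrt k}.
\]
\end{lemma}

\begin{proof}
Applying the normal distribution function in each coordinate, identify the cube with $\RR^k$ endowed with the standard Gaussian measure. For $g\in\RR^k$, put $a=\frac1k\sum_ig_i$. Let $\Delta^\pm=\{\pm a>0\}$, and take the reflection $g_i^*=g_i-2a$. The displacement of the $i$-th coordinate in the cube is
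\[
 \delta_i=\frac1{\sqrt{2\pi}}\int_{-|a|}^{|a|}e^{-(g_i-a+t)^2/2}\,dt,
\]
and it is invariant under the reflection. By Jensen's inequality,
\[
 \log\delta_i\geq\log\frac{2|a|}{\sqrt{2\pi}}-\frac12\Big((g_i-a)^2+\frac{a^2}3\Big).
\]
We have $\EE[(g_i-a)^2+a^2]=1$ and $\EE\log|a|=-\frac12(\gamma_0+\log 2k)$, where $\gamma_0$ is Euler's constant. A second application of Jensen's inequality gives
\[
 \EE\prod_i\delta_i^{1/k}\geq\exp(\EE\log\delta_1)\geq\big(\pi e^{1+\gamma_0}k\big)^{-1/2}.
\]
Since $\pi e^{1+\gamma_0}<15.3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
On $(0,1)^N$, consider the function $\Psi_j(y)=\psi_j(\lfloor\ell y\rfloor)/\ell$. Its mean is $\overline\psi_j$. Write its means over the two sets $\Delta^\pm\times(0,1)^{N-k}$ as $\overline\psi_j\pm h_j$. Lemmas \ref{lem:increments} and \ref{lem:reflection}, with $\epsilon$ small, give
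\[
 \liminf_{\ell\to\infty}2h_j>\frac{k}{(\mu^{(k)})^{1/k}}\cdot\frac1{4\sqrt k}=2h.
\]
Let $\varphi$ be convex, and put $\varphi_h(t)=\frac12(\varphi(t-h)+\varphi(t+h))$. This function is convex in $t$ and nondecreasing in $h\geq0$. For large $\ell$, Jensen's inequality on each half of the cube and \eqref{eq:multiset} yield
\begin{equation}\label{eq:halves}
 \frac1\mu\sum_j\varphi_h(\overline\psi_j)\leq\frac1\mu\sum_j\int\varphi(\Psi_j(y))\,dy=\frac1{\ell^N}\sum_{a\in\Box}\varphi\Big(\frac{|a|}\ell\Big).
\end{equation}
The right side tends to $\int\varphi\,d\IH$.

Along a subsequence of primes, each $\overline\psi_j$ converges to some $m_j\in[0,N]$. By Lemma \ref{lem:means}, $\sum_{j\leq i}\lambda_j\leq\sum_{j\leq i}m_j$ for all $i$. For $i=\mu$ both sides equal $\mu N/2$, by \eqref{eq:multiset}. As the $\lambda_j$ are in decreasing order, $(m_j)$ majorizes $(\lambda_j)$. Hence $\sum_j\varphi_h(\lambda_j)\leq\sum_j\varphi_h(m_j)$, and we conclude by passing to the limit in \eqref{eq:halves}.
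\end{proof}

\section{Applications to the higher Durfee--Saito conjectures}\label{sec:DS}

In this section, we pass from convex order to pointwise inequalities. We center all the measures at $N/2$. Let $X$ be a random variable such that $X+N/2$ has law $\nu_f$, and let $S=S_1+\cdots+S_N$ be a sum of independent uniform variables on $[-1/2,1/2]$. Write $G(x)=\Prob(S\leq x)$. This function is log-concave, since the density of $S$ is a convolution of log-concave functions.

\subsection{Tails of the Irwin--Hall distribution}

For $0\leq s<N/2$, put $\varkappa(s)=G'(-s)/G(-s)>0$.

\begin{lemma}\label{lem:tails}
We have $\varkappa(s)\geq8s/N$. Moreover, for every $y\geq0$,
\begin{equation}\label{eq:hinge}
 \EE(y-s-S)_+<\frac{e^{\varkappa(s)y}}{\varkappa(s)}\,G(-s).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and condition on $v=-s-\sum_{j\neq i}S_j$. We have
\[
 \int_{-1/2}^{1/2}(-u)\mathbf 1_{u\leq v}\,du=\frac12\Big(\frac14-v^2\Big)_+\leq\frac18\mathbf 1_{|v|\leq1/2},
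\]
and $\Prob(|v|\leq1/2)=G'(-s)$. Summing over $i$, we obtain
\[
 sG(-s)\leq\EE[-S\,\mathbf 1_{S\leq-s}]\leq\frac N8G'(-s).
\]
For the second claim, log-concavity gives $G(x)\leq G(-s)e^{\varkappa(s)(x+s)}$, with strict inequality for $x<-N/2$. We integrate this over $x\leq y-s$.
\end{proof}

The next lemma is a standard estimate in the spirit of Gr\"unbaum's inequality \cite{Grunbaum}.

\begin{lemma}\label{lem:e}
Suppose that the law of a random variable $X_0$ is dominated in convex order by that of $S$. Then $\Prob(X_0\leq-s)<e\,G(-s)$ for $0\leq s<N/2$, and $\Prob(X_0\leq-N/2)=0$.
\end{lemma}

\begin{proof}
For $y>0$ we have $y\,\Prob(X_0\leq-s)\leq\EE(y-s-X_0)_+\leq\EE(y-s-S)_+$. Apply \eqref{eq:hinge} with $y=1/\varkappa(s)$. The last assertion follows by letting $s$ tend to $N/2$.
\end{proof}

\subsection{Dominating values}\label{subsec:proof-main}

If $|df|\geq c|x|^{d-1}$, then Theorem \ref{thm:BP} applies with all the $a_i$ equal to $d$. Since $\eta_w$ has mean zero, Jensen's inequality gives
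\begin{equation}\label{eq:shrink}
 X\cx\frac{d-1}d\,S.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $r=N/2-s$, so that $\sigma\leq s<N/2$. We must prove that $\Prob(X\leq-s)<G(-s)$.

In the first case, put $s_1=ds/(d-1)$ and apply Lemma \ref{lem:e} to $dX/(d-1)$. If $s_1\geq N/2$, then $\Prob(X\leq-s)=0$. Otherwise, integrating the lower bound for $\varkappa$ from $s$ to $s_1$, we find
\[
 \Prob(X\leq-s)<e\,G(-s_1)\leq\exp\Big(1-\frac4N(s_1^2-s^2)\Big)G(-s).
\]
The exponent is not positive, because $s_1^2-s^2\geq2s^2/(d-1)\geq N/4$.

In the second case, let $h$ be as in Theorem \ref{thm:sections}, so that $\sigma=N/(4h)$. We apply that theorem, after centering, to the function $(-s-t)_+$. Together with \eqref{eq:hinge} for $y=0$, it gives
\[
 \frac h2\,\Prob(X\leq-s)\leq\EE(-s-S)_+<\frac N{8s}\,G(-s)\leq\frac h2\,G(-s).
\]

This proves \eqref{eq:dominating} in the stated range. If $p\leq(n-1)/2-\sigma$, then the whole interval $(p,p+1]$ lies in this range, and both \eqref{eq:B} and \eqref{eq:Btilde} follow.
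\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
In the first case, B\'ezout's theorem gives $\mu\leq(d-1)^{n+1}$, and we take $k=n+1$ in Theorem \ref{thm:main}(2). In the second case, the restriction of the initial form to a general subspace of dimension $k$ has an isolated critical point, by Bertini's theorem. Thus $\mu^{(k)}=(m-1)^k$.
\end{proof}

\subsection{Further consequences}\label{subsec:consequences}

\subsubsection{} Two weaker forms of the conjectures hold at every level, with no condition on the germ.

\begin{corollary}\label{cor:all}
Let $f$ be any isolated hypersurface singularity of dimension $n\geq1$, and let $0\leq p<n/2$.
\begin{enumerate}
 \item Inequality \eqref{eq:B} holds after multiplying its right side by $e$.
 \item Let $\Delta_j$ be the right side minus the left side of \eqref{eq:Btilde} at level $j$. Then $\Delta_0+\cdots+\Delta_p>0$.
\end{enumerate}
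\end{corollary}

\begin{proof}
Choose $d$ for which \eqref{eq:shrink} holds, and put $s=N/2-p-1\in[0,N/2)$. The first claim follows from Lemma \ref{lem:e}. For the second, we have
\[
 \frac1\mu\sum_{j\leq p}\Delta_j=\EE(-s-S)_+-\EE(-s-X)_+.
\]
Since $s\geq0$, \eqref{eq:shrink} gives $\EE(-s-X)_+\leq\frac{d-1}d\,\EE(-s-S)_+$, and the last expectation is positive.
\end{proof}

Consider a projective degeneration over a disc, with smooth K\"ahler total space and fibers $\mathcal X_t$, whose central fiber has a nonempty finite singular locus. By \cite[\S1.2]{EF}, the analytic torsion satisfies
\[
 (-1)^{n-j}\log\tau(\mathcal X_t,\Omega^j)=\Delta_j\log|t|^2+o(\log|t|),
\]
where $\Delta_j$ is summed over the singular points. Corollary \ref{cor:all} therefore shows that
\[
 \prod_{j=0}^p\tau(\mathcal X_t,\Omega^j)^{(-1)^{n-j}}\longrightarrow0\qquad\text{as }t\to0,
\]
for every $0\leq p<n/2$.

\subsubsection{} We conclude with the local BCOV coefficient. Let $V_f$ be the variance of $\nu_f$, and let $\beta_f\geq-1/12$ be the mean of $B_2(\{\lambda_j\})$, where $B_2$ is the second Bernoulli polynomial. By \cite[\S6.4]{EF},
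\begin{equation}\label{eq:kappa}
 (-1)^{n+1}\frac{\kappa_f^{\mathrm{loc}}}\mu=\frac{n-1}{24}-\frac{V_f}2+\frac{\beta_f}2.
\end{equation}
The positivity criterion drawn from this formula in \cite[\S7.1]{EF} assumes Hertling's variance inequality, which is now known to fail in general; see \cite{BKL}. Theorem \ref{thm:BP} provides an unconditional substitute.

\begin{corollary}
Under the hypothesis of Theorem \ref{thm:BP}, put $\alpha=\sum_i1/a_i$. Then
\[
 V_f\leq\frac{n+1-2\alpha}{12},\qquad(-1)^{n+1}\kappa_f^{\mathrm{loc}}\geq\frac{2\alpha-3}{24}\,\mu.
\]
\end{corollary}

\begin{proof}
Testing Theorem \ref{thm:BP} on $(t-N/2)^2$ gives $V_f+\sum_iw_i^2/12\leq\sum_i(1-w_i)^2/12$. This is the first inequality, and the second follows from \eqref{eq:kappa}.
\end{proof}

Comparing the supports in Theorem \ref{thm:BP} also shows that $\lambda_\mu\geq\alpha$. Suppose that a projective Calabi--Yau degeneration has smooth total space, and that its central fiber is singular, with isolated singularities that all admit exponents with $\alpha>3/2$. Then $\widetilde s_n=0$, so by \cite[\S6.4]{EF} the BCOV coefficient is the sum of the local ones, and it is nonzero. By \cite[\S6.3]{EF}, such a degeneration has no birational smooth filling.

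\begin{thebibliography}{99}

\bibitem{BKL}
E.~Becerra, L.~Katzarkov, and E.~Lupercio, \emph{The geometry of spectral variance}, arXiv:2612.15244, 2026.

\bibitem{dFEM}
T.~de~Fernex, L.~Ein, and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem{DI}
P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem{Du}
Du, \emph{The higher-dimensional Durfee conjecture}, preprint, Hexagon 2612.01408, 2026, as cited in \cite{LYZ}.

\bibitem{Durfee}
A.~H. Durfee, \emph{The signature of smoothings of complex surface singularities}, Math. Ann. \textbf{232} (1978), 85--98.

\bibitem{EF}
D.~Eriksson and G.~Freixas~i Montplet, \emph{Spectrum of singularities, analytic torsion and Calabi--Yau degenerations}, arXiv:2609.12849, 2026.

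\bibitem{ESY}
H.~Esnault, C.~Sabbah, and J.-D. Yu, \emph{$E_1$-degeneration of the irregular Hodge filtration}, with an appendix by M.~Saito, J. Reine Angew. Math. \textbf{729} (2017), 171--227.

\bibitem{Grunbaum}
B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960), 1257--1261.

\bibitem{Katz}
N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{39} (1970), 175--232.

\bibitem{LYZ}
Z.~Liu, S.~S.-T. Yau, and M.~Zhang, \emph{The generalized Yau geometric conjecture in higher dimensions}, arXiv:2612.21717, 2026.

\bibitem{Mazur}
B.~Mazur, \emph{Frobenius and the Hodge filtration}, Bull. Amer. Math. Soc. \textbf{78} (1972), 653--667.

\bibitem{OV}
A.~Ogus and V.~Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{106} (2007), 1--138.

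\bibitem{KSaito}
K.~Saito, \emph{The zeroes of characteristic function $\chi_f$ for the exponents of a hypersurface isolated singular point}, Algebraic varieties and analytic varieties (Tokyo, 1981), Adv. Stud. Pure Math., vol.~1, North-Holland, 1983, pp.~195--217.

\bibitem{SS}
M.~Shaked and J.~G. Shanthikumar, \emph{Stochastic orders}, Springer, New York, 2007.

\bibitem{StOslo}
J.~H.~M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, pp.~525--563.

\bibitem{StArcata}
J.~H.~M. Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Singularities, Part 2 (Arcata, 1981), Proc. Sympos. Pure Math., vol.~40, Amer. Math. Soc., 1983, pp.~513--536.

\bibitem{StVan}
J.~H.~M. Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

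\bibitem{Teissier}
B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

\bibitem{Varchenko}
A.~N. Varchenko, \emph{The complex exponent of a singularity does not change along strata $\mu=\mathrm{const}$}, Funct. Anal. Appl. \textbf{16} (1982), 1--9.

\bibitem{WY}
K.-i. Watanabe and K.-i. Yoshida, \emph{Hilbert--Kunz multiplicity of three-dimensional local rings}, Nagoya Math. J. \textbf{177} (2005), 47--75.

\bibitem{YZ}
S.~S.-T. Yau and L.~Zhang, \emph{An upper estimate of integral points in real simplices with an application to singularity theory}, Math. Res. Lett. \textbf{13} (2006), 911--921.

\end{thebibliography}

\end{document}
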